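\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathfrak W}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tc}{\mathtt c}
\newcommand{\tf}{\mathtt f}
\newcommand{\nt}[1]{\mathit{#1}}

\title{Regularity of Order-Two Recursion Schemes\\ and the Zeros of Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recursion scheme describes an infinite tree by finite means, and one may
ask whether a finite graph would have done as well. At order one this
regularity problem is decidable. We translate every integer-weighted
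automaton into a safe scheme of order two whose tree is regular if and only
if every infinite word has a prefix of weight zero.

In particular, regularity at order two is at least as hard as the Skolem
problem. At order three, already for schemes generating a single infinite
word, it is at least as hard as the existence of a zero in a polynomial
recurrence. These are reductions only. We do not settle whether either
regularity problem is decidable.
\end{abstract}

\section{Introduction and Related Work}

Trees generated by higher-order recursion schemes have a decidable monadic
second order theory. Knapik, Niwi\'nski and Urzyczyn~\cite{KNU02} proved this
for safe schemes, and Ong~\cite{Ong06} for all schemes. For automata with
trivial acceptance condition, Aehlig~\cite{Aehlig07} gave a proof by a finite
semantics of the simple types.

Aehlig's work views a scheme as a regular lambda-tree. The normal form of such
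a tree need not be regular again, and this is why schemes are interesting. It
is natural to ask whether we can tell when it is.
\begin{quote}
Given a recursion scheme, does the tree it generates have only finitely many
different subtrees?
\end{quote}
Model checking does not answer this directly. It compares the tree with any
\emph{given} finite graph, but it does not tell us how large a graph to try.

Two positive results are known. Schemes of order one correspond to
deterministic pushdown automata~\cite{Courcelle83}, whose regularity is
decidable by the work of Stearns~\cite{Stearns67} and
Valiant~\cite{Valiant75}. The infinite words generated by safe schemes of
order two are morphic~\cite{Braud10}, and Durand~\cite{Durand13} and
Mitrofanov~\cite{Mitrofanov11} showed how to decide whether a morphic word is
ultimately periodic. So the first cases beyond these results are trees of
order two and words of order three. We know of no published work on either.

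For the neighbouring problem of equivalence, Xiao and Sun~\cite{XiaoSun26}
recently proved undecidability at order four. They build on a construction of
Boiret, Pi\'orkowski and Schmude~\cite{BPS18}, in which a running product of
integer tests records whether some test has vanished. Benedikt, Duff, Sharad
and Worrell~\cite{BDSW17} use such a product for their lower bound on
polynomial automata. We borrow this idea. Our product, however, has to be
built from first-order contexts, and it has to do more than remember a zero.
Once a test has vanished, \emph{everything computed afterwards} must become
invisible, although the scheme goes on computing ever larger numbers. We
achieve this by a doubling construction similar to that of Toeplitz sequences.

The problems we reduce from concern zeros of recurrences. The Skolem problem
asks whether an integer linear recurrence sequence has a zero. It was open for
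about ninety years, and decision procedures have been announced only this
month~\cite{Skolem26a,Skolem26b}. We do not use these results. Its connection
with iterated morphisms of words goes back to the theory of L~systems;
see~\cite{RS80}. The corresponding question for polynomial recurrences is, to
our knowledge, still open; see M\"ullner, Moosbrugger and
Kov\'acs~\cite{MMK24}.

Our results fall short of a solution of the regularity problem. They show
what a positive solution would have to contain: at order two a decision
procedure for the Skolem problem, and for words of order three one for a
problem that is still open.

Section~\ref{sec:weighted} introduces weighted automata, and
Section~\ref{sec:trees} fixes notation for trees and schemes.
Section~\ref{sec:gates} contains the main device, pairs of contexts that we
call gates. The translation is defined in Section~\ref{sec:scheme} and proved
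sound and complete in Section~\ref{sec:correct}. Section~\ref{sec:words}
treats infinite words, and Section~\ref{sec:final} draws the consequences.

\section{Weighted Automata and Zero-Free Words}\label{sec:weighted}

Let $\Delta=\{1,\dots,s\}$ with $s\ge1$.

\begin{defi}
A \emph{weighted automaton} $\W$ over $\Delta$ consists of a row vector $u$,
square matrices $M_1,\dots,M_s$ and a column vector $v$, all with integer
entries and of the same dimension. The \emph{weight} of a word is
\[
  \W(\sigma_1\dots\sigma_n)=uM_{\sigma_1}\cdots M_{\sigma_n}v .
\]
A word is \emph{zero-free} if all its prefixes, including the empty word and
the word itself, have non-zero weight. We say that $\W$ \emph{blocks} if there
are only finitely many zero-free words.
\end{defi}

\begin{rem}
Prefixes of zero-free words are zero-free. So, by K\"onig's Lemma, $\W$ blocks
if and only if every infinite word has a prefix of weight zero.
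\end{rem}

\begin{exa}\label{ex:skolem}
For $s=1$ the weights $uM_1^nv$ form a linear recurrence sequence, and every
integer linear recurrence sequence arises in this way from its companion
matrix. The automaton blocks if and only if the sequence has a zero.

For general $s$, blocking is the termination of the non-deterministic loop
\[
  y:=u;\quad\textbf{while } yv\ne0 \textbf{ do }
  (y:=yM_1\ \textbf{or}\ \cdots\ \textbf{or}\ y:=yM_s).
\]
\end{exa}

A scheme can concatenate, but it cannot subtract. So we first remove the signs.

\begin{lem}\label{lem:positive}
From $\W$ one can compute a number $k$, a row vector $e\in\NN^k$, matrices
$N_1,\dots,N_s\in\NN^{k\times k}$ and column vectors $\lambda,\mu\in\NN^k$
with the following property. For $w=\sigma_1\dots\sigma_n$ put
\[
  e_w=eN_{\sigma_1}\cdots N_{\sigma_n},\qquad
  p_w=e_w\lambda,\qquad q_w=e_w\mu .
\]
Then $p_w\ge1$, $q_w\ge1$ and $\W(w)=p_w-q_w$.
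\end{lem}
\begin{proof}
Write $u=u^+-u^-$, $M_\sigma=M_\sigma^+-M_\sigma^-$ and $v=v^+-v^-$ with
non-negative entries, and set
\[
 e=(u^+,u^-,1),\quad
 N_\sigma=\begin{pmatrix}M_\sigma^+&M_\sigma^-&0\\
                         M_\sigma^-&M_\sigma^+&0\\0&0&1\end{pmatrix},\quad
 \lambda=\begin{pmatrix}v^+\\v^-\\1\end{pmatrix},\quad
 \mu=\begin{pmatrix}v^-\\v^+\\1\end{pmatrix}.
\]
By induction on $n$ we have $e_w=(y^+,y^-,1)$ with
$y^+-y^-=uM_{\sigma_1}\cdots M_{\sigma_n}$. Hence $p_w,q_w\ge1$ and
$p_w-q_w=(y^+-y^-)(v^+-v^-)=\W(w)$.
\end{proof}

\section{Trees, Contexts and Recursion Schemes}\label{sec:trees}

We use terminals $\ta$ and $\tb$ of arity one, $\tf$ of arity two and $\tc$ of
arity $s+1$. Trees are ordered and may be infinite. The root has depth $0$.

\begin{defi}
A \emph{context} is a tree whose leaves may be labelled by variables. A
variable may occur any number of times, even infinitely often. We write
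$C(t,t')$ for the result of substituting $t$ and $t'$ for the variables of
$C(x,y)$. A tree or context is \emph{regular} if it has finitely many
different subtrees.
\end{defi}

If the root of $C(z)$ is a terminal, then the equation $t=C(t)$ has exactly
one solution, as it determines $t$ level by level. The same holds for systems
of such equations. We call them \emph{guarded}.

\begin{lem}\label{lem:closure}
Regular contexts are closed under substitution and under solving a guarded
equation.
\end{lem}
\begin{proof}
A subtree of $C(t,t')$ is a subtree of $t$ or of $t'$, or it has the form
$D(t,t')$ for a subtree $D$ of $C$. If $t=C(t)$ is guarded then, by induction
on the depth of the node, every subtree of $t$ has the form $D(t)$ for a
subtree $D$ of $C$.
\end{proof}

To show that a tree is not regular we use Moore's argument from the
minimisation of automata.

\begin{lem}\label{lem:moore}
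Suppose that $t$ has two different subtrees which agree at all nodes of depth
less than $d$. Then $t$ has at least $d+2$ different subtrees.
\end{lem}
\begin{proof}
For subtrees of $t$, let $r\approx_j r'$ mean agreement at all nodes of depth
less than $j$. Then $r\approx_{j+1}r'$ holds if and only if the roots carry
the same label and corresponding children are related by $\approx_j$. So if
$\approx_j$ and $\approx_{j+1}$ coincide, all later relations coincide with
them, and they are equality. By assumption $\approx_d$ is not equality. Hence
each of $\approx_1,\dots,\approx_{d+1}$ has more classes than its predecessor,
and $\approx_{d+1}$ has at least $d+2$ classes.
\end{proof}

Simple types are built from the base type $\iota$. The \emph{order} of $\iota$
is $0$, and that of $\rho_1\to\dots\to\rho_n\to\iota$ is one more than the
largest order of a $\rho_i$.

\begin{defi}
A \emph{recursion scheme} has finitely many typed non-terminals, among them a
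start symbol $S\colon\iota$. For each non-terminal $F$ it has one equation
$F\,x_1\dots x_n=t$, where $t$ is an applicative term of type $\iota$ built
from terminals, non-terminals and the parameters $x_i$. Its \emph{order} is
the largest order of the type of a non-terminal.

A scheme is \emph{safe} if in every type the arguments are listed by
non-increasing order, and no term in argument position contains a parameter
whose order is smaller than its own. It is \emph{productive} if the generated
tree has no undefined node.
\end{defi}

We use the standard description of the generated tree; see
Damm~\cite{Damm82}. Interpret $\iota$ by the complete partial order of partial
trees and arrow types by continuous functions, and take the least solution of
the equations. The generated tree is then the value of $S$. A closed term of
type $\iota\to\iota\to\iota$ \emph{denotes} the context $C(x,y)$ if its value
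is the function $(t,t')\mapsto C(t,t')$.

\section{Gates}\label{sec:gates}

We represent numbers by contexts which all have the same shape, so that a
number can be hidden by identifying two variables.

\begin{defi}
Define the contexts
\[
\begin{array}{l}
 L_0(x,z)=z,\qquad L_{n+1}(x,z)=\tf(x,L_n(x,z)),\\[2pt]
 \Omega(y)=\tf(y,\Omega(y)),\qquad R_n(x,y)=L_n(x,\Omega(y)).
\end{array}
\]
The contexts $\Omega$ and $R_n$ are infinite combs. \emph{Tooth $j$} of a comb
is the node reached by going right $j$ times and then left once.
\end{defi}

\begin{rem}\label{rem:comb}
Tooth $j$ of $R_n(x,y)$ is $x$ if $j<n$, and $y$ otherwise. In particular
$R_n(x,x)=\Omega(x)$ for every $n$. Moreover $L_m(x,L_n(x,z))=L_{m+n}(x,z)$.
\end{rem}

\begin{defi}
A \emph{gate} is a pair $G=(G_0,G_1)$ of regular contexts in the variables
$x,y$ such that $G_0(x,x)=G_1(x,x)$ and some variable occurs in $G_0$. It is
\emph{shut} if $G_0=G_1$, and \emph{open} otherwise.
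\end{defi}

So $G_0$ and $G_1$ have the same nodes, and they can differ only in which
variable labels a leaf. We write $d(G)$ for the least depth of such a leaf.

\begin{defi}
For a gate $G$ put $H_G(z)=G_0(\ta z,\tb z)$, and let the \emph{trace} $Z_G$
be the tree with
\[
  Z_G=\Omega(H_G(Z_G)).
\]
For $p,q\in\NN$ define the pair $G[p,q]$ by
\[
  G[p,q]_0=H_G\bigl(R_p(G_0,G_1)\bigr),\qquad
  G[p,q]_1=H_G\bigl(R_q(G_0,G_1)\bigr).
\]
\end{defi}

The equation for $Z_G$ is guarded, so every trace is regular by
Lemma~\ref{lem:closure}.

\begin{exa}
The pair $G=(x,y)$ is an open gate with $d(G)=0$ and $H_G(z)=\ta z$. We have
$G[p,q]=(\ta R_p(x,y),\ta R_q(x,y))$, which is shut precisely if $p=q$.
\end{exa}

The inner part $R_p(G_0,G_1)$ of the definition acts as the product of the old
gate with the test $p\ne q$. The outer copy of $H_G$ plays no role for this.
It is there for part~(3) of the next lemma, where it makes the new period
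exactly twice the old one.

\begin{lem}\label{lem:gate}
Let $G$ be a gate and $G'=G[p,q]$.
\begin{enumerate}
\item $G'$ is a gate, and $d(G')\ge 2d(G)+2$.
\item $G'$ is open if and only if $G$ is open and $p\ne q$.
\item If $G$ is shut, then $Z_{G'}=Z_G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both components of $G'$ are regular by Lemma~\ref{lem:closure}. Let
$E=G_0(x,x)=G_1(x,x)$. By Remark~\ref{rem:comb}, substituting $x$ for $y$ turns
both components into $H_G(\Omega(E))$, and this context contains a variable. A
path to a variable passes through $H_G$, then through a comb, and then through
$G_0$ or $G_1$. These parts have lengths at least $d(G)+1$, $1$ and $d(G)$.

(2) If $p=q$ then $G'$ is shut. If $G$ is shut, then both components of $G'$
equal $H_G(\Omega(G_0))$. Now let $G$ be open and, by symmetry, $p<q$. At
tooth $p$ the context $R_p(G_0,G_1)$ has the subtree $G_1$, whereas
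$R_q(G_0,G_1)$ has the subtree $G_0$. So these two contexts differ. Since $z$
occurs in $H_G(z)$, the components of $G'$ differ as well.

(3) We have just seen that $G'_0=H_G(\Omega(G_0))$. Substituting $\ta z$ and
$\tb z$ for $x$ and $y$ gives $H_{G'}(z)=H_G(\Omega(H_G(z)))$. Hence
\[
 \Omega(H_{G'}(Z_G))=\Omega\bigl(H_G(\Omega(H_G(Z_G)))\bigr)
 =\Omega(H_G(Z_G))=Z_G .
\]
So $Z_G$ solves the guarded equation that defines $Z_{G'}$.
\end{proof}

Behind a shut gate, then, the numbers $p$ and $q$ leave no mark on the trace.
An open gate, on the other hand, forces the next trace to be complicated.

\begin{lem}\label{lem:open}
Let $G$ be an open gate, $p\ge1$ and $G'=G[p,q]$. Then $Z_{G'}$ has at least
$d(G)+2$ different subtrees.
\end{lem}
\begin{proof}
Write $Z=Z_{G'}$ and $t_i=G_i(\ta Z,\tb Z)$ for $i=0,1$. Every tooth of $Z$
carries the subtree
\[
  H_{G'}(Z)=H_G\bigl(R_p(t_0,t_1)\bigr).
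\]
As $z$ occurs in $H_G(z)$, the comb $R_p(t_0,t_1)$ is a subtree of $Z$. Its
tooth $0$ carries $t_0$, since $p\ge1$, and its tooth $p$ carries $t_1$.

The trees $t_0$ and $t_1$ agree at all nodes of depth less than $d(G)$. Since
$G$ is open, some leaf is labelled $x$ in one of $G_0,G_1$ and $y$ in the
other. At that node one of $t_0,t_1$ has the label $\ta$ and the other has
$\tb$. Now apply Lemma~\ref{lem:moore}.
\end{proof}

\section{The Scheme of a Weighted Automaton}\label{sec:scheme}

Fix $\W$ and the data of Lemma~\ref{lem:positive}. We first describe the tree
we want.

\begin{defi}\label{def:tree}
For $w\in\Delta^*$ define a gate $G^w$ and a tree $T_w$ by
\[
  G^\varepsilon=(x,y),\qquad G^{w\sigma}=G^w[p_w,q_w],\qquad
  T_w=\tc(Z_{G^w},T_{w1},\dots,T_{ws}).
\]
\end{defi}

Let $\beta$ be the type $\iota\to\iota\to\iota$. In the following equations
the parameters $x,y,z$ have type $\iota$, and all other parameters have type
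$\beta$. We begin with auxiliary non-terminals that do not depend on $\W$.
\[
\begin{array}{lcl}
 K_0\,x\,y &=& x\\
 K_1\,x\,y &=& y\\
 \nt{Add}\,X\,Y\,x\,z &=& X\,x\,(Y\,x\,z)\\
 \nt{Comb}\,y &=& \tf\,y\,(\nt{Comb}\,y)\\
 \nt{Mark}\,g\,z &=& g\,(\ta\,z)\,(\tb\,z)\\
 \nt{Trace}\,g &=& \nt{Comb}\,(\nt{Mark}\,g\,(\nt{Trace}\,g))\\
 \nt{Next}\,X\,g\,h\,x\,y &=&
     \nt{Mark}\,g\,\bigl(X\,(g\,x\,y)\,(\nt{Comb}\,(h\,x\,y))\bigr)
\end{array}
\]
The terms $K_1$ and $\tf$ denote $L_0$ and $L_1$. If $X$ and $Y$ denote $L_m$
and $L_n$, then $\nt{Add}\,X\,Y$ denotes $L_{m+n}$. So for each $n\in\NN$ there
is a closed term $\underline n$ denoting $L_n$.

Let $\vec X=X_1,\dots,X_k$. For each column $\nu\in\NN^k$ we can also write a
term $\vec X\cdot\nu$, built from $K_1$, $\nt{Add}$ and the $X_i$, that denotes
$L_{n_1\nu_1+\dots+n_k\nu_k}$ whenever each $X_i$ denotes $L_{n_i}$. For a
matrix $N$, let $\vec X\cdot N$ be the list of these terms for the columns of
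$N$.

\begin{defi}
The scheme $\mathcal G_\W$ consists of the auxiliary equations and
\[
\begin{array}{lcl}
 S &=& F\,\underline{e_1}\dots\underline{e_k}\,K_0\,K_1\\[2pt]
 F\,\vec X\,g\,h &=& \tc\,(\nt{Trace}\,g)\,
     \bigl(F\,(\vec X\cdot N_1)\,g'\,h'\bigr)\cdots
     \bigl(F\,(\vec X\cdot N_s)\,g'\,h'\bigr).
\end{array}
\]
Here $e_1,\dots,e_k$ are the entries of $e$, and $g'$ and $h'$ abbreviate
$\nt{Next}\,(\vec X\cdot\lambda)\,g\,h$ and
$\nt{Next}\,(\vec X\cdot\mu)\,g\,h$.
\end{defi}

\begin{prop}\label{prop:scheme}
The scheme $\mathcal G_\W$ is safe, productive and of order two, and it
generates $T_\varepsilon$.
\end{prop}
\begin{proof}
Parameters have order at most one, and in every equation those of type $\beta$
come first. Every term in argument position has type $\iota$ or $\beta$, and
those of type $\beta$ contain only parameters of type $\beta$. So the scheme is
safe and of order two.

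The value of $\nt{Comb}$ is substitution into $\Omega$. Suppose that $g$ and
$h$ denote the components of a gate $G$. Then the value of $\nt{Mark}\,g$ is
substitution into $H_G$. The value of $\nt{Trace}\,g$ satisfies the guarded
equation for $Z_G$, so it is $Z_G$. If moreover $X$ denotes $L_n$, then
$\nt{Next}\,X\,g\,h$ denotes $H_G(R_n(G_0,G_1))$.

Let $T'_w$ be the value of $F$ at the contexts $L_n$, for $n$ running through
the entries of $e_w$, followed by $G^w_0$ and $G^w_1$. For these arguments the
terms $\vec X\cdot N_\sigma$ denote the contexts belonging to $e_{w\sigma}$,
and $g',h'$ denote the components of $G^w[p_w,q_w]$. Hence
$T'_w=\tc(Z_{G^w},T'_{w1},\dots,T'_{ws})$. This system is guarded, so
$T'_w=T_w$ for all $w$. The value of $S$ is therefore $T_\varepsilon$, and this
tree has no undefined node.
\end{proof}

\section{Soundness and Completeness}\label{sec:correct}

\begin{lem}\label{lem:zerofree}
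The gate $G^{w\sigma}$ is open if and only if $w$ is zero-free. Moreover
$d(G^w)\ge 2^{|w|+1}-2$ for all $w$.
\end{lem}
\begin{proof}
Induction on the length of $w$, using parts (1) and (2) of
Lemma~\ref{lem:gate}. The gate $G^\varepsilon$ is open with
$d(G^\varepsilon)=0$, and $p_w\ne q_w$ holds if and only if $\W(w)\ne0$.
\end{proof}

\begin{prop}\label{prop:sound}
If $\W$ blocks, then $T_\varepsilon$ is regular.
\end{prop}
\begin{proof}
Choose $n$ such that no word of length $n$ is zero-free, and let $|w|=n+1$.
Then $G^w$ is shut by Lemma~\ref{lem:zerofree}. By parts (2) and (3) of
Lemma~\ref{lem:gate}, every $G^{ww'}$ is shut and has the same trace $Z_{G^w}$.
So all the trees $T_{ww'}$ are equal to the solution of the guarded equation
\[
  t=\tc(Z_{G^w},t,\dots,t),
\]
which is regular by Lemma~\ref{lem:closure}. The tree $T_\varepsilon$ arises by
substituting finitely many such trees, and the finitely many traces
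$Z_{G^{w'}}$ with $|w'|\le n$, into a finite context. Hence it is regular.
\end{proof}

\begin{prop}\label{prop:complete}
If there is a zero-free word of length $n$, then $T_\varepsilon$ has at least
$2^{n+2}$ different subtrees.
\end{prop}
\begin{proof}
Let $w$ be such a word. By Lemma~\ref{lem:zerofree} the gate $G=G^{w1}$ is open
and $d(G)\ge2^{n+2}-2$. Since $p_{w1}\ge1$, Lemma~\ref{lem:open} shows that the
trace of $G^{w11}=G[p_{w1},q_{w1}]$ has at least $2^{n+2}$ different subtrees.
This trace is a subtree of $T_\varepsilon$.
\end{proof}

\begin{thm}\label{thm:main}
From a weighted automaton $\W$ one can compute a safe, productive recursion
scheme of order two whose tree is regular if and only if $\W$ blocks.
\end{thm}
\begin{proof}
Take $\mathcal G_\W$ and apply Proposition~\ref{prop:scheme}. If $\W$ blocks,
the tree is regular by Proposition~\ref{prop:sound}. Otherwise there are
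arbitrarily long zero-free words, and the tree has infinitely many subtrees by
Proposition~\ref{prop:complete}.
\end{proof}

\section{Infinite Words of Order Three}\label{sec:words}

A scheme over the terminals $\ta$ and $\tb$ alone generates a word. An infinite
word is regular if and only if it is ultimately periodic. Without branching
there are no combs, but at order three we have Church numerals, and they give
us multiplication.

\begin{defi}
A \emph{polynomial orbit} is given by a point $y_0\in\ZZ^m$, a polynomial map
$P\colon\ZZ^m\to\ZZ^m$ and a polynomial $Q$, both with integer coefficients.
Put $y_{n+1}=P(y_n)$. The orbit \emph{has a zero} if $Q(y_n)=0$ for some $n$.
\end{defi}

\begin{thm}\label{thm:words}
From a polynomial orbit one can compute a safe, productive recursion scheme of
order three generating an infinite word which is ultimately periodic if and
only if the orbit has a zero.
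\end{thm}
\begin{proof}
Substitute a difference of two new variables for each variable, and separate
the positive from the negative coefficients. This yields a point
$\hat y_0\in\NN^{2m}$, a polynomial map $\hat P$ and polynomials $\hat p,\hat q$,
all with natural coefficients, as follows. With $\hat y_{n+1}=\hat P(\hat y_n)$,
$p_n=\hat p(\hat y_n)$ and $q_n=\hat q(\hat y_n)$ we have $Q(y_n)=p_n-q_n$.
Adding $1$ to both polynomials, we may assume $p_n,q_n\ge1$.

Define finite words by $A_0=\ta$, $B_0=\tb$ and
\[
  A_{n+1}=A_n^{\,p_n}B_nA_n^{\,q_n},\qquad
  B_{n+1}=A_n^{\,q_n}B_nA_n^{\,p_n},
\]
and consider the infinite word $\omega=A_0B_0A_1B_1\cdots$.

\emph{The scheme.} Let $X$, $Y$ and the $X_i$ have the type
$(\iota\to\iota)\to\iota\to\iota$ of Church numerals, and let $\varphi,A,B$
have type $\iota\to\iota$. Take the equations
\[
\begin{array}{lcl}
 \nt{Zero}\,\varphi\,z &=& z\\
 \nt{One}\,\varphi\,z &=& \varphi\,z\\
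 \nt{Sum}\,X\,Y\,\varphi\,z &=& X\,\varphi\,(Y\,\varphi\,z)\\
 \nt{Prod}\,X\,Y\,\varphi\,z &=& X\,(Y\,\varphi)\,z\\
 \nt{Test}\,X\,Y\,A\,B\,z &=& X\,A\,(B\,(Y\,A\,z))\\
 F\,\vec X\,A\,B &=& A\,\bigl(B\,(F\,\hat P(\vec X)\,A'\,B')\bigr)\\
 S &=& F\,\hat y_0\,\ta\,\tb .
\end{array}
\]
Here $A'$ abbreviates $\nt{Test}\,\hat p(\vec X)\,\hat q(\vec X)\,A\,B$ and $B'$
abbreviates $\nt{Test}\,\hat q(\vec X)\,\hat p(\vec X)\,A\,B$. Numbers and
polynomials are written with the first four non-terminals.

The scheme has order three. Arguments of order two contain only parameters of
order two, and arguments of order one contain no parameter of type $\iota$. So
it is safe. By induction, the arguments of the $n$-th call of $F$ are the
numerals for $\hat y_n$ and the functions that prefix $A_n$ and $B_n$. These
words are non-empty, so the scheme is productive and generates $\omega$.

\emph{Correctness.} The words $A_n$ and $B_n$ have the same length $\ell_n$, and
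$\ell_{n+1}\ge3\ell_n$. Cutting into blocks of length $\ell_n$ shows that
$A_{n+1}\ne B_{n+1}$ if and only if $A_n\ne B_n$ and $p_n\ne q_n$.

If $Q(y_n)=0$, then $A_{n+1}=B_{n+1}$. All later $A_j$ and $B_j$ are powers of
this word, so $\omega$ is ultimately periodic.

Suppose instead that the orbit has no zero. Then $A_n\ne B_n$ for all $n$.
Assume that $\omega$ is ultimately periodic with period $\pi$. Choose $n$ so
large that $\ell_n\ge\pi$ and that the factor $A_{n+1}B_{n+1}$ of $\omega$ lies
in the periodic part. The words $A_{n+1}$ and $B_{n+1}$ have the same length
and both have period $\pi$. Both begin with $A_n$, since $p_n,q_n\ge1$, so they
agree on their first $\pi$ letters. Hence they are equal, a contradiction.
\end{proof}

\section{Deciding Regularity}\label{sec:final}

\begin{cor}
The following many-one reductions hold.
\begin{enumerate}
\item The Skolem problem reduces to the regularity problem for safe, productive
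schemes of order two over the fixed alphabet $\{\ta,\tb,\tf,\tc\}$, with $\tc$
binary.
\item The existence of a zero of a polynomial orbit reduces to ultimate
periodicity of the words generated by safe, productive schemes of order three.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is Theorem~\ref{thm:main} together with Example~\ref{ex:skolem}.
The second is Theorem~\ref{thm:words}.
\end{proof}

\begin{rem}
Safe schemes of order two translate effectively into deterministic pushdown
automata of order two generating the same tree~\cite{KNU02}. So the first part
also applies to the trees of such automata.
\end{rem}

\begin{rem}
For productive schemes regularity is semi-decidable. A finite graph gives an
automaton with trivial acceptance condition that accepts just the unfolding of
that graph. Whether it accepts the tree of a scheme is decidable~\cite{Aehlig07},
and we can try all graphs in turn.

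Consequently, regularity is decidable for a decidable class of productive
schemes if and only if, within that class, the number of subtrees of a regular
generated tree has a computable bound. Proposition~\ref{prop:complete} makes
the connection explicit. If the first zero of a linear recurrence has index
$n\ge1$, then the tree of the associated scheme is regular and has at least
$2^{n+1}$ subtrees.
\end{rem}

We do not know whether regularity at order two is decidable. If the announced
solutions of the Skolem problem are correct, then the case $s=1$ of
Theorem~\ref{thm:main} cannot give undecidability. For $s\ge2$ we do not know
whether blocking is decidable, and our attempts to simulate a counter machine
by it have failed.

The obstacle is that a gate shuts when two numbers are \emph{equal}. This is
enough to punish a decrement below zero. To punish a false claim that a counter
is zero, it would have to shut when two numbers are \emph{different}. Xiao and
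Sun~\cite{XiaoSun26} obtain such a test by storing the polynomial
$(X-1)\cdots(X-m)$ as a function on numerals. With numbers represented by
contexts, a scheme of order two cannot pass such a function as an argument. It
remains open whether some other mechanism can take its place, or whether the
zeros of recurrences are essentially the only difficulty at this order.

\begin{thebibliography}{99}

\bibitem{Aehlig07} K.~Aehlig. A finite semantics of simply-typed lambda terms
for infinite runs of automata. \emph{Logical Methods in Computer Science}
3(3:1), 2007.

\bibitem{BDSW17} M.~Benedikt, T.~Duff, A.~Sharad and J.~Worrell. Polynomial
automata: zeroness and applications. In \emph{LICS}, 2017.

\bibitem{BPS18} A.~Boiret, R.~Pi\'orkowski and J.~Schmude. Reducing transducer
equivalence to register automata problems solved by ``Hilbert method''. In
\emph{FSTTCS}, 2018.

\bibitem{Braud10} L.~Braud. \emph{The structure of orders in the pushdown
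hierarchy}. PhD thesis, Universit\'e Paris-Est, 2010.

\bibitem{Courcelle83} B.~Courcelle. Fundamental properties of infinite trees.
\emph{Theoretical Computer Science} 25, 1983.

\bibitem{Damm82} W.~Damm. The IO- and OI-hierarchies. \emph{Theoretical
Computer Science} 20, 1982.

\bibitem{Durand13} F.~Durand. Decidability of the HD0L ultimate periodicity
problem. \emph{RAIRO Theoretical Informatics and Applications} 47, 2013.

\bibitem{KNU02} T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn. Higher-order pushdown
trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{Mitrofanov11} I.~Mitrofanov. A proof for the decidability of HD0L
ultimate periodicity. Preprint, 2011.

\bibitem{MMK24} J.~M\"ullner, M.~Moosbrugger and L.~Kov\'acs. Strong invariants
are hard: on the hardness of strongest polynomial invariants for
(probabilistic) programs. In \emph{POPL}, 2024.

\bibitem{Ong06} C.-H.~L.~Ong. On model-checking trees generated by higher-order
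recursion schemes. In \emph{LICS}, 2006.

\bibitem{RS80} G.~Rozenberg and A.~Salomaa. \emph{The Mathematical Theory of
L~Systems}. Academic Press, 1980.

\bibitem{Skolem26a} Decidability of the Skolem problem for integer linear
recurrence sequences. Preprint, arXiv:2612.20482, 2026.

\bibitem{Skolem26b} The Skolem problem in arbitrary order and positivity for
simple recurrences. Preprint, arXiv:2612.33319, 2026.

\bibitem{Stearns67} R.~E.~Stearns. A regularity test for pushdown machines.
\emph{Information and Control} 11, 1967.

\bibitem{Valiant75} L.~G.~Valiant. Regularity and related problems for
deterministic pushdown automata. \emph{Journal of the ACM} 22, 1975.

\bibitem{XiaoSun26} M.~Xiao and Y.~Sun. Tree equivalence of higher-order
recursion schemes is undecidable. Preprint, arXiv:2610.39678, 2026.

\end{thebibliography}
\end{document}
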